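\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}

\title[Two measures of maximal dimension: a short proof]{A short proof that a strongly irreducible affine iterated function system can have two measures of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The natural candidates for measures of maximal dimension on a self-affine set come from equilibrium states of the singular value function. Morris and Sert used tensor products to show that such equilibrium states need not be unique, even when the linear parts of the system are strongly irreducible. Their proof depends on Benoist's theorem on limit cones and on a uniqueness theorem of Bochi and Morris. In this note we give a short proof which uses neither: the two equilibrium states are told apart by evaluating a polynomial identity at a matrix of rank one. We also show that the general statement of Morris and Sert needs a symmetry hypothesis which is implicit in their proof, and we determine the number of ergodic equilibrium states both with and without it.
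\end{abstract}
\maketitle

\section{Introduction}

An \emph{affine iterated function system} on $\R^d$ consists of $N\geq 2$ invertible contractions $T_ix=A_ix+v_i$. Its \emph{attractor} is the image of $\Sigma_N:=\{1,\ldots,N\}^{\mathbb N}$ under the coding map $\Pi(x):=\lim_{n\to\infty}T_{x_1}\cdots T_{x_n}0$. The \emph{strong separation condition} asks that the $T_i$ map some nonempty compact set into itself with pairwise disjoint images, and it makes $\Pi$ a homeomorphism onto the attractor. For a strongly separated system of similarities, Hutchinson \cite{Hu81} found a Bernoulli measure $\mu$ such that $\Pi_*\mu$ has the same dimension as the attractor. In the affine case the corresponding role is played by the equilibrium states of K\"aenm\"aki \cite{Ka04}, which are defined as follows.

Let $\Sigma_N^*$ be the set of nonempty finite words over $\{1,\ldots,N\}$. For $\iii=i_1\cdots i_n$ write $|\iii|:=n$ and $A_\iii:=A_{i_1}\cdots A_{i_n}$, and likewise for any other tuple of matrices. Let $x|_n$ be the word formed by the first $n$ symbols of $x\in\Sigma_N$. By a \emph{potential} we mean a function $\Phi\colon\Sigma_N^*\to(0,\infty)$ such that $\Phi(\iii\jjj)\leq\Phi(\iii)\Phi(\jjj)$ for all $\iii,\jjj$. Its \emph{pressure}, and its growth rate with respect to a shift-invariant probability measure $\mu$, are
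\[P(\Phi):=\lim_{n\to\infty}\frac1n\log\sum_{|\iii|=n}\Phi(\iii),\qquad
\Lambda(\Phi,\mu):=\lim_{n\to\infty}\frac1n\int\log\Phi(x|_n)\,d\mu(x).\]
The measure $\mu$ is an \emph{equilibrium state} of $\Phi$ if $h(\mu)+\Lambda(\Phi,\mu)=P(\Phi)$, where $h$ denotes entropy.

If $A\in\GL_d(\R)$ has singular values $\sigma_1(A)\geq\cdots\geq\sigma_d(A)$, then Falconer's singular value function \cite{Fa88} is
\[\varphi^s(A):=\sigma_1(A)\cdots\sigma_{\lfloor s\rfloor}(A)\,\sigma_{\lceil s\rceil}(A)^{s-\lfloor s\rfloor}\]
for $0\leq s\leq d$, and $\varphi^s(A):=|\det A|^{s/d}$ for $s>d$. The equilibrium states of the potential $\Phi_s(\iii):=\varphi^s(A_\iii)$ are the \emph{$\varphi^s$-equilibrium states} of $(A_1,\ldots,A_N)$. When the $A_i$ are contractions, $P(\Phi_s)$ and $h(\mu)+\Lambda(\Phi_s,\mu)$ are continuous and strictly decreasing in $s$. Their zeros are called the \emph{affinity dimension} $s_0$ and the \emph{Lyapunov dimension} of $\mu$. The measures of greatest Lyapunov dimension are therefore the $\varphi^{s_0}$-equilibrium states.

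The tuple $(A_1,\ldots,A_N)$ is \emph{irreducible} if it preserves no nonzero proper subspace of $\R^d$, and \emph{strongly irreducible} if it preserves no finite union of such subspaces. Reducible planar systems with two measures of maximal dimension were found by K\"aenm\"aki and Vilppolainen \cite{KaVi10} and by Barral and Feng \cite{BaFe11}. In the other direction, the $\varphi^s$-equilibrium state is unique for irreducible tuples when $d=2$, by work of Feng and K\"aenm\"aki \cite{FeKa11}, and for strongly irreducible tuples when $d=3$, by work of K\"aenm\"aki and Morris \cite{KaMo18}. Morris and Sert \cite{MoSe} discovered that the latter result has no analogue in dimension four.

\begin{theorem}[Morris--Sert]\label{th:ex1}
Put
\[D:=\begin{pmatrix}\alpha_1&0\\0&\alpha_2\end{pmatrix},\qquad
R:=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\]
where $\alpha_1,\alpha_2\in\R\setminus\{0\}$ have different absolute values and $\theta\notin\frac\pi2\mathbb Z$. The pair $(D\otimes R,R\otimes D)$ is strongly irreducible. For each $s\in(1,3)$ it has exactly two ergodic $\varphi^s$-equilibrium states, and both have full support.
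\end{theorem}

They drew the following geometric consequence.

\begin{theorem}[Morris--Sert]\label{th:ex2}
Suppose also that $0<\alpha_2<\alpha_1<(1+\sqrt{3/2})^{-1}$ and $\alpha_1\alpha_2>1/16$. Put $L_1=L_2:=D\otimes R$ and $L_3=L_4:=R\otimes D$. Then $(L_1,\ldots,L_4)$ has affinity dimension $s_0\in(1,2)$, and there are $v_1,\ldots,v_4\in\R^4$ and invariant measures $\mu_1,\mu_2$ on $\Sigma_4$ with the following properties. The system $T_ix:=L_ix+v_i$ satisfies the strong separation condition, and $\Pi_*\mu_1$ and $\Pi_*\mu_2$ are mutually singular, fully supported on the attractor, and of Hausdorff dimension $s_0$.
\end{theorem}

Both results come from the main theorem of \cite{MoSe}, which concerns tensor products in any dimension and is stated, with a necessary correction, as Theorem \ref{th:main} below. The purpose of this note is to give a simpler proof of that theorem.

We keep three ideas from \cite{MoSe}: the singular value potential of a tensor product is the maximum of two simpler potentials; a Goursat argument gives Zariski density in a product of two groups; and duality exchanges $s$ with $d^2-s$. What remains is to show that each of the two potentials has just one equilibrium state, and that the two states differ. For the first point Morris and Sert establish the strong irreducibility of exterior powers and apply a theorem of Bochi and Morris \cite[Corollary 2.2]{BoMo18}. For the second they pass from singular values to eigenvalues and apply Benoist's theorem \cite{Be97} that the limit cone of a Zariski dense semigroup has nonempty interior. The latter is the deepest ingredient in their proof.

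Our simplification is to use Zariski density in the space of \emph{all} pairs of matrices, so that polynomial identities may be tested at singular matrices. Testing at matrix units gives strong irreducibility. It also gives the hypothesis of Feng's standard uniqueness criterion \cite{Fe11}, on which \cite{BoMo18} is itself based. If the two equilibrium states coincided we would obtain a polynomial identity which fails at a matrix $X$ of rank one, simply because $X^{\wedge2}=0$. No eigenvalues, proximal elements or limit cones enter the proof of Theorem \ref{th:main}.

Two of the devices we use are known, and we include their short proofs in full. The compactness argument for Proposition \ref{pr:key}(b) follows \cite{Fe09} and \cite[\S3.3]{KaMo18}. The minimal rank argument in Lemma \ref{le:rank} is adapted from the usual proof of a theorem of Gol'dsheid and Margulis \cite{GoMa89}; see \cite[Lemma 6.23]{BeQu16}. It is the application of that argument to a direct sum of two representations which replaces Benoist's theorem.

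\section{More general examples}\label{se:two}

Write $\bar g$ for the image in $\PGL_d(\R)$ of $g\in\GL_d(\R)$, and $g^{-\top}$ for $(g^{-1})^\top$. Given $(B_1,\ldots,B_N)\in\GL_d(\R)^N$ and a permutation $\iota$ of $\{1,\ldots,N\}$, we set
\[C_i:=B_{\iota(i)},\qquad A_i:=B_i\otimes C_i.\]
For $1<s\leq2$ we consider the two potentials
\begin{equation}\label{eq:potentials}
\Phi^{(1)}(\iii):=\|B_\iii\|^s\varphi^s(C_\iii),\qquad
\Phi^{(2)}(\iii):=\varphi^s(B_\iii)\|C_\iii\|^s.
\end{equation}
For $s\in[d^2-2,d^2-1)$ with $s>2$ we define $\Phi^{(1)}$ and $\Phi^{(2)}$ by the same formulas, with $s$, $B_i$ and $C_i$ replaced by
\begin{equation}\label{eq:dual}
s':=d^2-s,\qquad B_i':=|\det B_i|^{d/s'}B_i^{-\top},\qquad C_i':=B'_{\iota(i)}.
\end{equation}

\begin{theorem}\label{th:main}
Let $d,N\geq2$. Assume that $\bar B_1,\ldots,\bar B_N$ generate a Zariski dense subgroup of $\PGL_d(\R)$, and that:
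\begin{enumerate}[(i)]
\item no $g\in\PGL_d(\R)$ satisfies $\bar B_i=g\bar C_ig^{-1}$ for all $i$;
\item no $g\in\PGL_d(\R)$ satisfies $\bar B_i=g\bar C_i^{-\top}g^{-1}$ for all $i$.
\end{enumerate}
Then $(A_1,\ldots,A_N)$ is strongly irreducible. For every $s\in(1,2]\cup[d^2-2,d^2-1)$ its ergodic $\varphi^s$-equilibrium states have full support. There are exactly two of them if $P(\Phi^{(1)})=P(\Phi^{(2)})$, and exactly one otherwise. If $\iota^2=\id$ then there are exactly two for every such $s$.
\end{theorem}

\begin{remark}\label{re:correction}
The hypotheses are those of \cite[Theorem 3]{MoSe}. (There (i) and (ii) are phrased in terms of words, which is equivalent.) That theorem asserts that the number of ergodic equilibrium states is two for every permutation $\iota$. Its proof, however, uses the identity $\Phi^{(2)}=\Phi^{(1)}\circ\iota$, which holds for involutions but not in general, and in \S\ref{se:rmk} we give a $3$-cycle for which the number is one. Theorem \ref{th:main} thus yields the assertion of \cite{MoSe} in every case in which it is true. Theorems \ref{th:ex1} and \ref{th:ex2} use only involutions and are unaffected.
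\end{remark}

To deduce Theorem \ref{th:ex1}, take $(B_1,B_2):=(D,R)$ and let $\iota$ exchange $1$ and $2$. Conditions (i) and (ii) hold because the eigenvalues of $D$ have different moduli while those of $R=R^{-\top}$ do not. Since $\bar D$ has infinite order, the Zariski closure of the group generated by $\bar D$ and $\bar R$ contains the one-dimensional diagonal subgroup. Its Lie algebra therefore contains $H:=\diag(1,-1)$ and also $RHR^{-1}$, whose off-diagonal entries equal $\sin2\theta\neq0$. These two matrices and their commutator span $\mathfrak{sl}_2(\R)$, so the group is Zariski dense and Theorem \ref{th:main} applies.

After the preliminaries in \S\ref{se:prelim}, Theorem \ref{th:main} is proved in \S\ref{se:algebraic} and \S\ref{se:analytic}. The example promised in Remark \ref{re:correction} is in \S\ref{se:rmk}, and Theorem \ref{th:ex2} is deduced in \S\ref{se:ex2}.

\section{Preliminaries}\label{se:prelim}

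\subsection{Linear algebra}\label{ss:linear}
Let $M_n$ be the space of real $n\times n$ matrices with the Euclidean operator norm. The Kronecker product $(X,Y)\mapsto X\otimes Y$ and the exterior square $X\mapsto X^{\wedge2}$ are polynomial maps which respect multiplication. For $X,Y\in M_d$ the singular values of $X\otimes Y$ are the numbers $\sigma_i(X)\sigma_j(Y)$, so $\|X\otimes Y\|=\|X\|\|Y\|$ and $|\det(X\otimes Y)|=|\det X|^d|\det Y|^d$. We also have $\|X^{\wedge2}\|=\sigma_1(X)\sigma_2(X)$. In particular $X^{\wedge2}=0$ if $X$ has rank one, and
\begin{equation}\label{eq:svf}
\varphi^s(X)=\|X\|^{2-s}\|X^{\wedge2}\|^{s-1}\qquad(1<s\leq2).
\end{equation}

A \emph{matrix unit} is a square matrix with one entry equal to $1$ and all other entries zero. If $E$ is a nonzero matrix with $n$ columns and $F$ is a nonzero matrix with $n$ rows, then $EZF\neq0$ for some matrix unit $Z\in M_n$: choose $Z$ to select a nonzero column of $E$ and a nonzero row of $F$. Every matrix unit in $M_{d^2}$ has the form $X\otimes Y$. Every matrix unit on $\wedge^2\R^d$, in the basis $(e_i\wedge e_j)_{i<j}$, has the form $Y^{\wedge2}$: to send $e_k\wedge e_l$ to $e_i\wedge e_j$, let $Y$ send $e_k$ to $e_i$, $e_l$ to $e_j$, and the other basis vectors to zero.

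\subsection{Linear algebraic groups}\label{ss:groups}
The \emph{Zariski closure} of a subset of $M_n$, or of $\GL_n(\R)$, consists of the points of that space which satisfy every real polynomial equation satisfied by the subset. Topological terms without the word ``Zariski'' refer to the usual topology.

We use two textbook facts. First, the Zariski closure in $\GL_n(\R)$ of a subsemigroup is a Lie group with finitely many connected components. Second, the Lie algebra $\sld$ of traceless real $d\times d$ matrices is simple, and each of its automorphisms has the form $Y\mapsto gYg^{-1}$ or $Y\mapsto-gY^\top g^{-1}$ with $g\in\GL_d(\R)$. For the automorphisms over $\mathbb C$ see \cite[Chapter IX, Theorem 5]{Ja62}. The real case follows on replacing $g$ by an invertible real linear combination of its real and imaginary parts.

\subsection{Thermodynamic formalism}\label{ss:thermo}
Let $\Phi$ be a potential. Every invariant probability measure $\mu$ satisfies $h(\mu)+\Lambda(\Phi,\mu)\leq P(\Phi)$; this is the easy half of the variational principle \cite{CaFeHu08}. If $\mu$ is ergodic then $\frac1n\log\Phi(x|_n)\to\Lambda(\Phi,\mu)$ for $\mu$-almost every $x$, by Kingman's subadditive ergodic theorem. The only other result we need is the following case of \cite[Theorem 5.5]{Fe11}, in which $[\iii]$ denotes the set of sequences beginning with $\iii$.

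\begin{theorem}[Feng]\label{th:feng}
Suppose that the potential $\Phi$ is \emph{quasi-multiplicative}: there are $c>0$ and a finite set $\mathcal F\subset\Sigma_N^*$ such that $\max_{\kkk\in\mathcal F}\Phi(\iii\kkk\jjj)\geq c\,\Phi(\iii)\Phi(\jjj)$ for all $\iii,\jjj\in\Sigma_N^*$. Then $\Phi$ has exactly one equilibrium state $\mu$. This measure is ergodic, and for some $\kappa\geq1$
\begin{equation}\label{eq:gibbs}
\kappa^{-1}\Phi(\iii)\leq e^{|\iii|P(\Phi)}\mu([\iii])\leq\kappa\,\Phi(\iii)\qquad\text{for all }\iii\in\Sigma_N^*.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{th:main}: the algebraic part}\label{se:algebraic}

Throughout this section we assume the hypotheses of Theorem \ref{th:main}. Our goal is the following.

\begin{proposition}\label{pr:key}\leavevmode
\begin{enumerate}[(a)]
\item The tuple $(A_1,\ldots,A_N)$ is strongly irreducible.
\item There are $\delta>0$ and a finite set $\mathcal F\subset\Sigma_N^*$ such that, for any $\iii,\jjj\in\Sigma_N^*$, some $\kkk\in\mathcal F$ satisfies $\|W_{\iii\kkk\jjj}\|\geq\delta\|W_\iii\|\|W_\jjj\|$ simultaneously for the four tuples $W=B,\,C,\,B^{\wedge2},\,C^{\wedge2}$.
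\item The ratios
\[\Delta(\iii):=\frac{\|B_\iii\|^2\,\|C_\iii^{\wedge2}\|}{\|C_\iii\|^2\,\|B_\iii^{\wedge2}\|},\qquad\iii\in\Sigma_N^*,\]
are not contained in any compact subset of $(0,\infty)$.
\end{enumerate}
\end{proposition}

All three parts will come from the Zariski density of the semigroup
\[\Gamma:=\{(aB_\iii,bC_\iii)\colon\iii\in\Sigma_N^*,\ a,b\in\R\setminus\{0\}\}\]
in $M_d\times M_d$. We prove this by running the Goursat argument of \cite{MoSe} in the Lie algebra.

\begin{lemma}\label{le:dense}
A polynomial on $M_d\times M_d$ which vanishes on $\Gamma$ is zero.
\end{lemma}

\begin{proof}
It suffices to show that the Zariski closure $G$ of $\Gamma$ in $\GL_d(\R)\times\GL_d(\R)$ has nonempty interior. The group $G$ contains all pairs of nonzero scalar matrices. Its Lie algebra is therefore $(\R I\times\R I)\oplus\mathfrak h$, where $\mathfrak h$ is a subalgebra of $\sld\times\sld$ invariant under conjugation by each $(B_i,C_i)$. We must show that $\mathfrak h=\sld\times\sld$.

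By Zariski density, a subspace of $\sld$ which is invariant under conjugation by all the $B_i$ (equivalently, by all the $C_i$) is an ideal, and so is $0$ or $\sld$. This applies to the projections of $\mathfrak h$ to the two factors, and to its intersections with them. Neither projection is zero, for otherwise the identity component of $G$ would be scalar in one coordinate and the $\bar B_i$ would generate a finite group. So both projections are onto. If either intersection is nonzero then $\mathfrak h$ contains one factor and projects onto the other, and we are done.

Otherwise $\mathfrak h=\{(\phi(Y),Y)\colon Y\in\sld\}$ for an automorphism $\phi$, and invariance says that $B_i\phi(Y)B_i^{-1}=\phi(C_iYC_i^{-1})$ for all $i$ and $Y$. If $\phi(Y)=gYg^{-1}$, then $B_ig$ and $gC_i$ act identically on $\sld$ by conjugation and so are proportional, contrary to (i). If $\phi(Y)=-gY^\top g^{-1}$, the same is true of $B_ig$ and $gC_i^{-\top}$, contrary to (ii).
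\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}(a) and (b)]
Let each of $\rho_1,\ldots,\rho_m$ be one of the five maps sending $(X,Y)$ to $X$, $Y$, $X^{\wedge2}$, $Y^{\wedge2}$ or $X\otimes Y$, and let $E_l,F_l$ be nonzero matrices of compatible sizes. By \S\ref{ss:linear}, $\rho_l$ takes every matrix unit as a value, so some entry of $E_l\rho_l(X,Y)F_l$ is a nonzero polynomial. By Lemma \ref{le:dense} the product of these $m$ polynomials is nonzero somewhere on $\Gamma$. Discarding the scalars $a$ and $b$, we obtain a word $\kkk$ such that
\begin{equation}\label{eq:nonzero}
E_l\,\rho_l(B_\kkk,C_\kkk)\,F_l\neq0\qquad\text{for all }l=1,\ldots,m.
\end{equation}

For (a), let $V_1,\ldots,V_m$ be nonzero proper subspaces of $\R^{d^2}$ and pick a nonzero vector $v\in V_1$. Take $\rho_l(X,Y)=X\otimes Y$ and $F_l=v$, and let $E_l$ be a nonzero row vector which annihilates $V_l$. Then \eqref{eq:nonzero} shows that $A_\kkk v\notin\bigcup_lV_l$, so this union is not invariant.

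For (b), let $\rho_1,\ldots,\rho_4$ be the first four maps. The tuples $(E_l,F_l)_{l=1}^4$ of square matrices of norm one form a compact space. By \eqref{eq:nonzero} it is covered by the open sets $\{\min_l\|E_l\rho_l(B_\kkk,C_\kkk)F_l\|>\delta\}$, where $\kkk\in\Sigma_N^*$ and $\delta>0$. A finite subcover provides $\mathcal F$ and $\delta$. Now take $E_l$ and $F_l$ to be $\rho_l(B_\iii,C_\iii)$ and $\rho_l(B_\jjj,C_\jjj)$, each divided by its norm.
\end{proof}

For part (c) we use a lemma about arbitrary semigroups of real matrices. It assumes neither invertibility nor irreducibility.

\begin{lemma}\label{le:rank}
Let $S\subseteq M_n$ be a closed multiplicative semigroup which is stable under multiplication by positive scalars. Let $Q$ be a nonzero element of $S$ of least possible rank $r$. Then $QZQ$ has rank $0$ or $r$ for every $Z$ in the Zariski closure of $S$ in $M_n$.
\end{lemma}

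\begin{proof}
Write $Q=UV$, where $U\colon\R^r\to\R^n$ is injective and $V\colon\R^n\to\R^r$ is surjective. For $Z\in M_n$ put $\hat Z:=VZU\in M_r$, so that $QZQ=U\hat ZV$ has the same rank as $\hat Z$. Since $\hat Z_1\hat Z_2=V(Z_1QZ_2)U$, the set
\[K:=\{I\}\cup\{\hat Z\colon Z\in S,\ |\det\hat Z|=1\}\]
is a semigroup. It is bounded: if $g_k\in K$ and $\|g_k\|\to\infty$, then a subsequence of $g_k/\|g_k\|$ converges to a nonzero singular matrix $g$, and $UgV$ is a nonzero element of $S$ of rank less than $r$.

Hence $\Omega:=\{gx\colon g\in K,\ \|x\|<1\}$ is a bounded open subset of $\R^r$. Each $g\in K$ preserves volume and maps $\Omega$ into itself, so $g\Omega$ has full measure in $\Omega$. By a change of variables, the positive definite matrix $J:=\int_\Omega xx^\top dx$ satisfies $gJg^\top=J$ for all $g\in K$.

If $Z\in S$ then $\hat Z$ is zero or invertible by the minimality of $r$, so it is a scalar multiple of an element of $K$. Thus
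\[\hat ZJ\hat Z^\top\in\R J.\]
This condition is a system of quadratic equations in the entries of $Z$, so it holds throughout the Zariski closure of $S$. It forces $\hat ZJ\hat Z^\top$ to have rank $0$ or $r$. Since $J$ is positive definite, $\hat Z$ has the same rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}(c)]
For $X,Y\in M_d$ define the block diagonal matrix
\[\pi(X,Y):=(X\otimes X\otimes Y^{\wedge2})\oplus(Y\otimes Y\otimes X^{\wedge2}).\]
The map $\pi$ respects multiplication and $\pi(aX,bY)=a^2b^2\pi(X,Y)$, so the closure $S$ of $\pi(\Gamma)$ satisfies the hypotheses of Lemma \ref{le:rank}. If a polynomial $f$ vanishes on $S$ then $f\circ\pi=0$ by Lemma \ref{le:dense}. Thus $\pi(X,Y)$ lies in the Zariski closure of $S$ for all $X,Y\in M_d$, invertible or not.

Let $Q=Q_1\oplus Q_2$ be a nonzero element of $S$ of least rank, and suppose that (c) is false. The norms of the two blocks of $\pi(aB_\iii,bC_\iii)$ are in the ratio $\Delta(\iii)$, so they are comparable, uniformly on $\pi(\Gamma)$ and hence on $S$. It follows that $Q_1$ and $Q_2$ are both nonzero.

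The set of matrices of the form $E\otimes E\otimes F$ is closed, since one may normalise $\|E\|=1$ and then $\|F\|$ is the norm of the product. So $Q_1=E\otimes E\otimes F$ for some nonzero $E\in M_d$ and some nonzero $F$ acting on $\wedge^2\R^d$. Using \S\ref{ss:linear}, choose a matrix unit $X$ with $EXE\neq0$ and a matrix $Y$ with $FY^{\wedge2}F\neq0$. Because $X^{\wedge2}=0$,
\[Q\,\pi(X,Y)\,Q=\big((EXE)\otimes(EXE)\otimes(FY^{\wedge2}F)\big)\oplus0.\]
This matrix is nonzero, and its rank is at most $\rank Q_1<\rank Q$. This contradicts Lemma \ref{le:rank}.
\end{proof}

\section{Proof of Theorem \ref{th:main}: the analytic part}\label{se:analytic}

Strong irreducibility is Proposition \ref{pr:key}(a), so only the equilibrium states remain.

We first reduce to the case $1<s\leq2$ by duality, as in \cite{Mo18,MoSe}. If $s>2$, let $s'\in(1,2]$, $B_i'$ and $C_i'$ be as in \eqref{eq:dual}. The $B_i'$ satisfy the hypotheses of the theorem, because $g\mapsto g^{-\top}$ is an algebraic automorphism of $\PGL_d(\R)$. The matrices $A_i':=B_i'\otimes C_i'$ satisfy $A'_\iii=|\det A_\iii|^{1/s'}A_\iii^{-\top}$, and therefore
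\[\varphi^{s'}(A_\iii')=|\det A_\iii|\,\sigma_{d^2}(A_\iii)^{-1}\sigma_{d^2-1}(A_\iii)^{1-s'}=\varphi^s(A_\iii).\]
So the assertions for $(B_i)$ and $s$ are the same as those for $(B_i')$ and $s'$.

Assume from now on that $1<s\leq2$. By \eqref{eq:potentials} and \eqref{eq:svf}, each $\Phi^{(j)}(\iii)$ is a product of non-negative powers of $\|B_\iii\|$, $\|C_\iii\|$, $\|B_\iii^{\wedge2}\|$ and $\|C_\iii^{\wedge2}\|$. Hence $\Phi^{(j)}$ is quasi-multiplicative by Proposition \ref{pr:key}(b). By Theorem \ref{th:feng} it has a unique equilibrium state $\mu_j$, which is ergodic and, by \eqref{eq:gibbs}, has full support.

The largest singular value of $X\otimes Y$ is $\sigma_1(X)\sigma_1(Y)$, and the next is the greater of $\sigma_1(X)\sigma_2(Y)$ and $\sigma_2(X)\sigma_1(Y)$. This gives the key identity of Morris and Sert,
\[\Phi_s(\iii)=\varphi^s(B_\iii\otimes C_\iii)=\max\{\Phi^{(1)}(\iii),\Phi^{(2)}(\iii)\}.\]
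In particular $\Phi^{(j)}\leq\Phi_s\leq\Phi^{(1)}+\Phi^{(2)}$, so $P(\Phi_s)=\max_jP(\Phi^{(j)})$. If $\mu$ is ergodic, the same identity and the facts in \S\ref{ss:thermo} give
\[h(\mu)+\Lambda(\Phi_s,\mu)=\max_{j}\big(h(\mu)+\Lambda(\Phi^{(j)},\mu)\big)\leq\max_jP(\Phi^{(j)})=P(\Phi_s).\]
Equality holds if and only if $\mu=\mu_j$ for some $j$ at which $P(\Phi^{(j)})$ is maximal. If the two pressures differ, there is therefore exactly one ergodic $\varphi^s$-equilibrium state. If they agree, the ergodic $\varphi^s$-equilibrium states are $\mu_1$ and $\mu_2$. These are distinct, since otherwise \eqref{eq:gibbs} would confine
\[\Phi^{(1)}(\iii)/\Phi^{(2)}(\iii)=\Delta(\iii)^{s-1}\]
to a compact subset of $(0,\infty)$, contrary to Proposition \ref{pr:key}(c).

Finally suppose that $\iota^2=\id$, and let $\iota$ act on words symbol by symbol. Then $B_{\iota(\iii)}=C_\iii$ and $C_{\iota(\iii)}=B_\iii$, so $\Phi^{(2)}=\Phi^{(1)}\circ\iota$. Since $\iota$ permutes the words of each length, the two pressures agree. This completes the proof of Theorem \ref{th:main}. \qed

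\section{The role of the permutation in Theorem \ref{th:main}}\label{se:rmk}

The following example shows that the two pressures can differ when $\iota^2\neq\id$. Take $d=2$ and $N=3$, let $\iota$ be the cycle $1\mapsto2\mapsto3\mapsto1$, and put
\[B_1:=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
B_2:=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad
B_3:=\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix}.\]
We saw in \S\ref{se:two} that $\bar B_1$ and $\bar B_2$ generate a Zariski dense group. Conditions (i) and (ii) hold because $\bar C_2=\bar B_3$ is the identity and $\bar B_2$ is not.

Let $s=2$, so that $\Phi^{(1)}(\iii)=\|B_\iii\|^2|\det C_\iii|$ and $\Phi^{(2)}(\iii)=|\det B_\iii|\,\|C_\iii\|^2$. On the word consisting of $n$ ones, $\Phi^{(1)}$ takes the value $4^n$. On the three words of length one, $\Phi^{(2)}$ takes the values $2$, $\frac14$ and $1$. By submultiplicativity,
\[P(\Phi^{(2)})\leq\log\tfrac{13}{4}<\log4\leq P(\Phi^{(1)}).\]
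By Theorem \ref{th:main}, $(A_1,A_2,A_3)$ has exactly one ergodic $\varphi^2$-equilibrium state.

\section{Proof of Theorem \ref{th:ex2}}\label{se:ex2}

This deduction is the one given in \cite{MoSe}, and we include it for completeness. It uses a theorem of Jordan, Pollicott and Simon \cite[Theorem 1.9]{JoPoSi07}: if the linear parts of a system on $\R^d$ have norm less than $\frac12$, and $\mu$ is an ergodic measure with Lyapunov dimension less than $d$, then for Lebesgue almost every choice of translations the Hausdorff dimension of $\Pi_*\mu$ equals the Lyapunov dimension of $\mu$.

Each $L_i$ has singular values $\alpha_1,\alpha_1,\alpha_2,\alpha_2$, and $\alpha_1<\frac12$. If $|\iii|=n$ then $\varphi^1(L_\iii)\geq|\det L_\iii|^{1/4}=(\alpha_1\alpha_2)^{n/2}$ and $\varphi^2(L_\iii)\leq\alpha_1^{2n}$. So the pressure is at least $\log(4\sqrt{\alpha_1\alpha_2})>0$ at $s=1$ and at most $\log(4\alpha_1^2)<0$ at $s=2$, which gives $1<s_0<2$. Apply Theorem \ref{th:main} to $(D,D,R,R)$ and the involution $(1\;3)(2\;4)$; the hypotheses are checked as in \S\ref{se:two}. We obtain two distinct, fully supported ergodic measures $\mu_1,\mu_2$ of Lyapunov dimension $s_0$. Being distinct and ergodic, they are mutually singular.

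Let $u_1,\ldots,u_4\in\R^4$ be the vertices of a regular tetrahedron with edge length $2$ and centre $0$, so that $\|u_i\|=\sqrt{3/2}$. The open unit balls about the $u_i$ are pairwise disjoint and lie in the closed ball $\mathcal B$ of radius $1+\sqrt{3/2}$ about $0$. Since $\alpha_1(1+\sqrt{3/2})<1$, the set $L_i\mathcal B+v_i$ lies in the $i$th of these balls whenever $v_i$ is close enough to $u_i$. The strong separation condition therefore holds on a nonempty open set of translations. Within this set choose $(v_1,\ldots,v_4)$ so that $\Pi_*\mu_1$ and $\Pi_*\mu_2$ both have Hausdorff dimension $s_0$. As $\Pi$ is a homeomorphism onto the attractor, these two measures are mutually singular and fully supported on it. \qed

\end{document}
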